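\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\newcommand{\mptn}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\be}{{\bf e}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bzero}{{\bf 0}}
\newcommand{\trans}{^{\top}}

\begin{document}
\title{The inverse eigenvalue problem of a graph:\\ Minors and prescribed eigenvalues}
\author{Claude}
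\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barrett et al.\ proved that if $G$ is a minor of $H$, then a spectrum realized by $G$ with the Strong Spectral Property (SSP) is realized by $H$ after simple eigenvalues are added. Their theorem gives up control of one eigenvalue for every contracted edge. We show that the loss can be bounded independently of $H$. If the matrix for $G$ has $k\ge1$ multiple eigenvalues, then $H$ has an SSP matrix with the same multiple eigenvalues in which all but $40k\tau(G)$ of the eigenvalues are prescribed arbitrarily. Here $\tau(G)$ is the cycle rank of $G$ plus its number of vertices of degree at most one. As a function of $k\ge 2$ and $\tau(G)$, this bound is optimal up to a constant factor. We also prove a version for the Strong Multiplicity Property, and we realize arbitrary multiple eigenvalues on long subdivisions.
\end{abstract}

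\section{Introduction}

The {\em inverse eigenvalue problem of a graph (IEPG)} asks which spectra occur among the real symmetric matrices whose nonzero off-diagonal entries are the edges of a given graph. Complete answers are known for a few families, such as cycles \cite{Ferg}, linear trees \cite{JW}, and graphs of order at most five \cite{IEPG2}. The main tools for passing from one graph to another are the Strong Spectral Property (SSP) and the Strong Multiplicity Property (SMP). These were introduced in \cite{genSAP}, following the use of transversality by Colin de Verdi\`ere \cite{CdV}.

The Minor Monotonicity Theorem of Barrett, Butler, Fallat, Hall, Hogben, Lin, Shader, and Young \cite{IEPG2} extends an SSP spectrum of $G$ to any graph $H$ having $G$ as a minor. The eigenvalues that account for deleted vertices can be chosen freely. Each contracted edge, however, contributes an eigenvalue that must be sufficiently far from those already present. When $H$ is a subdivision of $G$, for example, none of the new eigenvalues can be prescribed. Some restriction is necessary. A cycle must have an even number of eigenvalues between two double eigenvalues \cite{Ferg}, and Ahn et al.\ \cite{Ahn} showed that $K_{3,3}$ has an attainable ordered multiplicity list that is not spectrally arbitrary. Later work allows an SSP spectrum to be moved slightly \cite{bif}, develops the technique of adding edges \cite{lib}, and extends minor monotonicity to nullities of rooted graphs \cite{rooted}. To our knowledge, no bound independent of $H$ was known for the number of restricted eigenvalues.

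In Section \ref{smain} we prove such a bound (Theorem \ref{main}). Let $\tau(G)$ be the cycle rank of $G$ plus the number of vertices of degree at most one. Suppose an SSP matrix for $G$ has $k\ge1$ multiple eigenvalues. Then $H$ has an SSP matrix with the same multiple eigenvalues in which any $|H|-40k\tau(G)$ other distinct real numbers are simple eigenvalues. These numbers may lie between the multiple eigenvalues and may be arbitrarily close together. They may include the simple eigenvalues of the original matrix, but they need not.

In Section \ref{ssharp} we show that long subdivisions allow multiple eigenvalues at arbitrary positions (Theorem \ref{subdiv}). We use this to prove that the constant $40$ cannot be replaced by any constant less than $1/16$ (Theorem \ref{lower}).

Both constructions rest on the Insertion Lemma (Lemma \ref{insert}). It replaces long paths by new paths that behave in the same way at the multiple eigenvalues and carry the prescribed simple ones. Its proof is technical and is postponed to Section \ref{sproof}. The proof uses three established ideas: the reconstruction of a Jacobi matrix from spectral data \cite{dBG}, the Schur complement analysis of weakly coupled resonances familiar from resonant tunneling, and the Jacobian method as applied to the IEPG by Monfared and Shader \cite{MS}.

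\section{Terminology, notation, and background}\label{sterm}

Matrices are real. For a graph $G$ of order $|G|$, the set $\mptn(G)$ consists of the symmetric matrices whose $(u,v)$-entry, for $u\neq v$, is nonzero exactly when $uv$ is an edge. An eigenvalue is {\em multiple} if its multiplicity is at least two. We write $M[\alpha]$ for a principal submatrix, $M^+$ for the Moore--Penrose inverse, and $\be_u$ for a standard basis vector. Matrices and vectors with different index sets are added after padding with zeros.

Consider the symmetric matrices $X$ with $A\circ X=I\circ X=O$. The matrix $A$ has the {\em SSP} if $[A,X]=O$ forces $X=O$. It has the {\em SMP} if $[A,X]=O$ together with $\tr(A^jX)=0$ for all $j\ge0$ forces $X=O$. It has the {\em Strong Arnold Property (SAP)} if $AX=O$ forces $X=O$. The SSP implies the SMP, which implies the SAP for every $A-\lam I$.

\begin{thm}\label{super}{\rm\cite{genSAP}}
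If $A\in\mptn(G)$ has the SSP (the SMP), then every supergraph of $G$ on the same vertices has an SSP matrix with the same spectrum (an SMP matrix with the same ordered multiplicity list). A direct sum of SSP (SMP) matrices with disjoint spectra has the SSP (the SMP).
\end{thm}

\begin{thm}[Minor Monotonicity Theorem]\label{mmt}{\rm\cite{IEPG2}}
Let $G$ be obtained from $H$ by contracting $r$ edges, deleting $s$ vertices, and deleting edges, and let $A\in\mptn(G)$. If $A$ has the SSP, then $H$ has an SSP matrix whose spectrum is that of $A$ together with $r+s$ new simple eigenvalues, of which $s$ can be chosen arbitrarily. If $A$ has the SMP, then $H$ has an SMP matrix whose ordered multiplicity list is that of $A$ with $r+s$ ones inserted.
\end{thm}

A {\em Jacobi matrix} is a symmetric tridiagonal matrix with positive entries next to the diagonal. Given distinct reals $a_1,\dots,a_n$ and positive $x_1,\dots,x_n$, there is a unique Jacobi matrix $L$ with eigenvalues $a_h$ whose unit eigenvectors ${\bf f}_h$ have first entries proportional to the $x_h$, and $L$ depends analytically on these data \cite{dBG}. Let $\pi$ be the characteristic polynomial of $L$ and $\beta$ the product of its superdiagonal entries. Cramer's rule gives
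\begin{equation}\label{corner}
\big((xI-L)^{-1}\big)_{1n}=\frac{\beta}{\pi(x)},\qquad\text{and so}\qquad {\bf f}_h(1)\,{\bf f}_h(n)=\frac{\beta}{\pi'(a_h)}.
\end{equation}

The {\em cycle rank} of $G$ is $|E(G)|-|G|$ plus the number of components. The parameter $\tau(G)$ is the cycle rank plus the number of vertices of degree at most one, and it is unchanged by subdivision. The {\em nodes} of $G$ are its vertices of degree other than two, together with one vertex from each component that is a cycle. The edges of $G$ are partitioned into {\em arcs}, which are paths or cycles that begin and end at nodes and pass through no other node.

\begin{lem}\label{arcs}
A graph $G$ has at most $2\tau(G)$ nodes and at most $3\tau(G)$ arcs. If $G$ is a minor of $H$, then $G$ is a minor of a subgraph $F$ of $H$ with $\tau(F)\le\tau(G)$.
\end{lem}

\begin{proof}
For the first claim we may assume that $G$ is connected and is neither a vertex nor a cycle. Let $b$ be the cycle rank and $l$ the number of leaves. Since $\sum_v(\deg v-2)=2b-2$, the number $n$ of nodes is at most $2b+2l-2$. The number of arcs is $b+n-1\le 3(b+l)$.

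For the second claim, choose disjoint trees in $H$, one for each vertex of $G$, and one connecting edge for each edge of $G$. Do this so that their union $F$ has as few vertices as possible. Then $F$ and $G$ have the same cycle rank. By minimality, a vertex of degree at most one in $F$ is an entire tree, so it corresponds to a vertex of the same degree in $G$.
\end{proof}

\section{Minor monotonicity with prescribed eigenvalues}\label{smain}

We begin with the notation needed to state the Insertion Lemma.

\begin{defn}\label{ports}
Let $C$ be a symmetric matrix with index set $V$. Fix disjoint two-element subsets $e_1,\dots,e_p$ of $V$, none of which is an edge of the graph of $C$. These subsets are the {\em pairs}, and their elements are the {\em ports}.
\begin{enumerate}
\item A {\em link} on a pair $e$ is an irreducible symmetric tridiagonal matrix whose first and last indices are the ports of $e$. Its other indices, if any, are new and are called {\em internal}. A {\em thread} is a link whose diagonal entries at the ports are zero. For a thread $T$, we obtain $T(x)$ by subtracting $x$ from each internal diagonal entry.
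\item For a port $u$, let $\cK_u$ be the span of $\be_u,C\be_u,C^2\be_u,\dots$. The {\em classes} of ports are the equivalence classes generated by the relation $\cK_u\not\perp\cK_v$. A class $a$ has {\em space} $\cK_a=\sum_{u\in a}\cK_u$ and {\em weight} $w_a=\dim\cK_a$.
\item The {\em class graph} is the multigraph, possibly with loops, whose vertices are the classes and whose edges are the pairs.
\item The orthogonal complement $\cH$ of $\bigoplus_a\cK_a$ is the {\em hidden space}. It is $C$-invariant, and its vectors vanish on the ports. Eigenvalues and eigenvectors of $C|_{\cH}$ are called {\em hidden}.
\end{enumerate}
\end{defn}

\begin{lem}[Insertion Lemma]\label{insert}
In the setting of Definition \ref{ports}, let $k\ge1$ and $\lam_1<\dots<\lam_k$. For each $i$ and each pair $e$, let $J^\circ_{e,i}$ be a link on $e$, and put
\[B_i=(C-\lam_iI)+\sum_eJ^\circ_{e,i}.\]
Assume that the eigenvalues of $C|_\cH$ other than the $\lam_i$ are simple. Let $\ell_e\ge5k$ be integers such that $\sum(\ell_e-5k)\ge\sum w_a$ in every component of the class graph. Let $\Lambda$ be a set of at most $\sum_e(\ell_e-5k)-\sum_aw_a$ real numbers, none equal to any $\lam_i$.

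Then there are a diagonal matrix $D$ supported on the ports, and threads $T_e$ with $\ell_e$ internal indices, such that $A'=C+D+\sum_eT_e$ has the following properties.
\begin{enumerate}[(a)]
\item The multiplicity of $\lam_i$ in $A'$ is the nullity of $B_i$. All other eigenvalues are simple, and $\Lambda\subseteq\spec(A')$.
\item Let $X$ be symmetric with $A'\circ X=I\circ X=[A',X]=O$. Then there are symmetric matrices $X_0,\dots,X_k$ with $X[V]=X_0+\sum_{i\ge1}X_i[V]$ such that:
\begin{itemize}
\item $X_0$ is a combination of matrices $\by\by\trans$, where $\by$ is a hidden eigenvector whose eigenvalue is not one of the $\lam_i$;
\item for $i\ge1$, $B_iX_i=O$, and the principal submatrix of $X_i$ on the indices of each $J^\circ_{e,i}$ is zero;
\item if $X_0,\dots,X_k$ are all zero, then $X=O$;
\item if $\tr((A')^jX)=0$ for all $j\ge0$, then $X_0=O$ and $\tr X_i=0$ for all $i$.
\end{itemize}
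\end{enumerate}
\end{lem}

\begin{thm}\label{main}
Let $G$ be a minor of $H$. Suppose $A\in\mptn(G)$ has exactly $k\ge1$ multiple eigenvalues $\lam_1<\dots<\lam_k$, with multiplicities $m_1,\dots,m_k$.
\begin{enumerate}[(1)]
\item Suppose $A$ has the SSP. Let $\Lambda$ be any set of at most $|H|-40k\tau(G)$ real numbers, none equal to any $\lam_i$. Then there is an SSP matrix in $\mptn(H)$ that has each $\lam_i$ with multiplicity $m_i$, has no other multiple eigenvalue, and has every element of $\Lambda$ as an eigenvalue.
\item Suppose $A$ has the SMP. Let $n_0,\dots,n_k$ be nonnegative integers with sum at most $|H|-40k\tau(G)$. Then there is an SMP matrix in $\mptn(H)$ whose ordered multiplicity list is obtained from $(m_1,\dots,m_k)$ by inserting ones, with at least $n_i$ ones in the $i$th of the $k+1$ possible positions.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Write $\tau=\tau(G)$, and take $F\subseteq H$ as in Lemma \ref{arcs}. By Theorem \ref{mmt}, there is an SSP matrix $A_0\in\mptn(F)$ with the same multiple eigenvalues and multiplicities as $A$. Split $\Lambda$ as $\Lambda'\cup\Lambda''$, where $|\Lambda''|\le|H|-|F|$ and $\Lambda'$ is empty or has at most $|F|-40k\tau$ elements.

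It suffices to prove the statement for $F$ and $\Lambda'$. Indeed, we may then take a direct sum with a diagonal matrix of order $|H|-|F|$ whose entries are distinct, are new, and include the elements of $\Lambda''$ not yet realized. Theorem \ref{super} then gives the matrix for $H$. If $\Lambda'$ is empty we use $A_0$, so assume it is not.

Call an arc of $F$ {\em long} if it has at least $5k+2$ interior vertices, and let $p$ be the number of long arcs. The first and last interior vertices of a long arc form a pair $e$, and $\ell_e\ge5k$ vertices lie strictly between them. Delete these vertices from every long arc. Let $V$ be the set that remains and let $C=A_0[V]$. Then $A_0=C+\sum_eT_e^\circ$ for certain threads $T_e^\circ$. By Lemma \ref{arcs},
\[|V|\le2\tau+2p+(5k+1)(3\tau-p).\]
Since $\sum_aw_a\le|V|$, we obtain
\begin{equation}\label{count}
\sum_e(\ell_e-5k)-\sum_aw_a\ \ge\ |F|-2|V|-5kp\ \ge\ |F|-(30k+10)\tau\ \ge\ |F|-40k\tau .
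\end{equation}

Suppose a component of the class graph has $\sum(\ell_e-5k)<\sum w_a$. Then we add its threads $T^\circ_e$ back to $C$ and discard its pairs. The spaces of the other classes vanish on the discarded ports, so they do not change, and the left side of \eqref{count} increases. We may therefore assume that there is no such component.

Put $J^\circ_{e,i}=T^\circ_e(\lam_i)$, so that $B_i=A_0-\lam_iI$. Hidden eigenvectors are eigenvectors of $A_0$, so the hidden eigenvalues other than the $\lam_i$ are simple. Lemma \ref{insert} now gives $A'\in\mptn(F)$ with the required eigenvalues.

To check the SSP, let $X$ be as in Lemma \ref{insert}(b) and put $\widetilde X=X_0+\dots+X_k$. This matrix commutes with $A_0$. It agrees with $X$ on $V\times V$ and vanishes on the principal submatrix of each link, so $A_0\circ\widetilde X=I\circ\widetilde X=O$. Thus $\widetilde X=O$. The summands belong to different eigenspaces of $A_0$, so each of them is zero, and $X=O$.

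(2) Take $A_0\in\mptn(F)$ with the SMP from Theorem \ref{mmt}, and let the $\lam_i$ now denote its multiple eigenvalues. Choose $\Lambda$ with $n_i$ elements in the $i$th interval that they determine, and repeat the construction. If $X$ satisfies the trace conditions, then $X_0=O$ and $\tr X_i=0$. Hence $\widetilde X$ satisfies the trace conditions for $A_0$, and again $X=O$.
\end{proof}

Including the simple eigenvalues of $A$ in $\Lambda$ gives a statement in the form of Theorem \ref{mmt}, with the number $r$ of restricted eigenvalues replaced by a quantity that does not depend on $H$.

\begin{cor}
Let $G$ be a minor of $H$, and let $A\in\mptn(G)$ have the SSP and $k\ge1$ multiple eigenvalues. Then $H$ has an SSP matrix whose spectrum is that of $A$ together with $|H|-|G|$ new simple eigenvalues. All but $40k\tau(G)$ of these can be chosen to be arbitrary distinct numbers outside $\spec(A)$.
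\end{cor}

\section{Long subdivisions and sharpness of the bound}\label{ssharp}

The matrices $B_i$ in the Insertion Lemma need not come from a single matrix. On a long subdivision this makes the multiple eigenvalues independent of one another.

\begin{thm}\label{subdiv}
Let $G$ have no isolated vertices, and let $S_1,\dots,S_k\in\mptn(G)$ have the SAP and nullities $m_1,\dots,m_k\ge2$. Let $H$ be obtained by subdividing every edge of $G$ at least $5k+6$ times. Then for any $\lam_1<\dots<\lam_k$, there is an SSP matrix in $\mptn(H)$ whose multiple eigenvalues are exactly the $\lam_i$, with multiplicities $m_i$.
\end{thm}

\begin{proof}
For each edge $uv$ of $G$, let the pair $e$ consist of the neighbors of $u$ and $v$ on the corresponding path of $H$. Let $V$ consist of $V(G)$ and the ports, so that $V$ induces a union of stars. Let $C$ have entry $1$ on the edges of these stars, diagonal entry $\gamma$ on $V(G)$, and diagonal entry $0$ on the ports. Then $\cH=\{\bzero\}$, and the classes correspond to the stars. The weight of a class is at most twice its number of ports. Since $\ell_e-5k\ge4$, the inequality required in Lemma \ref{insert} holds.

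Put $s_{u,i}=((S_i)_{uu}-\gamma+\lam_i)/\deg_G u$. For large $\gamma$, we can choose links of order two so that
\[B_i[e]=-\begin{pmatrix}s_{u,i}&(S_i)_{uv}\\(S_i)_{uv}&s_{v,i}\end{pmatrix}^{-1}.\]
The Schur complement of $B_i$ on $V(G)$ is then $S_i$, so $B_i$ has nullity $m_i$. A null vector $\by$ of $B_i$ satisfies $\by[\{u,v\}]=-B_i[e]\,\by[e]$.

Apply Lemma \ref{insert}. In part (b) we have $X_0=O$, and $X_i[e]=O$ gives $X_i[\{u,v\}]=O$ for every edge $uv$. The SAP of $S_i$ gives $X_i[V(G)]=O$, and hence $X_i=O$. Thus $A'$ has the SSP.
\end{proof}

\begin{thm}\label{lower}
Let $k\ge2$, $m\ge224$, and $0<\lam_1<\dots<\lam_k$. There are a graph $G$ with $\tau(G)=\binom{m-1}2$, a subdivision $H$ of $G$, and a number $\delta>0$ with the following properties.
\begin{enumerate}[(1)]
\item Some SSP matrix in $\mptn(G)$ has multiple eigenvalues exactly $\lam_1,\dots,\lam_k$, each of multiplicity $m-1$.
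\item Every SMP matrix in $\mptn(H)$ in which each $\lam_i$ has multiplicity $m-1$ has at least $k\tau(G)/16$ eigenvalues outside $(-\delta,\delta)$, counted with multiplicity.
\end{enumerate}
In particular, Theorem \ref{main}(1) is false if $40$ is replaced by a constant less than $1/16$.
\end{thm}

\begin{proof}
Obtain $G$ by subdividing each edge of $K_m$ exactly $5k+6$ times. Then (1) follows from Theorem \ref{subdiv}, with every $S_i$ the all-ones matrix. Obtain $H$ by subdividing the $j$th edge of $K_m$ exactly $5k+6+2^jk$ times, and write $n_e$ for the number of subdivision vertices on the edge $e$.

Let $A'$ be a matrix as in (2). Let $L_e$ be its principal submatrix on the subdivision vertices of $e$, and let $\pi_e$ be the characteristic polynomial of $L_e$. Let $d_e$ be the number of roots of $\pi_e$ outside $(-\delta,\delta)$. By interlacing, $A'$ has at least $\sum_ed_e$ eigenvalues outside this interval.

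\smallskip
\underline{Step 1: A rank-one condition.} Fix $i$, and call an edge $e$ {\em singular} if $\pi_e(\lam_i)=0$. In $A'-\lam_iI$, eliminate the invertible part of each $L_e-\lam_iI$ by a Schur complement. The result has the form
\[\begin{pmatrix}S&\Pi\\\Pi\trans&O\end{pmatrix},\]
where $S$ is $m\times m$ and $\Pi$ has one column for each singular edge. The support of that column is the two ends of the edge. Let $\rho$ and $z$ be the rank and nullity of $\Pi$, so that there are $\rho+z$ singular edges. Let $S_0$ be the compression of $S$ to $\ker\Pi\trans$. Counting nullity gives $m-1=z+(m-\rho)-\rank S_0$, that is,
\[\rank S_0=z-\rho+1.\]

Let ${\bf f}_e$ span $\ker(L_e-\lam_iI)$ for singular $e$. If $Y$ is symmetric with $\Pi Y=O$ and zero diagonal, then $X=\sum Y_{ef}{\bf f}_e{\bf f}_f\trans$ satisfies $(A'-\lam_iI)X=A'\circ X=I\circ X=O$. The SAP therefore gives $\binom{z+1}2\le\rho+z$. Hence $\binom z2\le\rho\le z+1$, so $z\le3$ and there are at most seven singular edges.

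Any two columns of $\Pi$ are independent, so $z\geq1$ implies $\rho\ge2$. Also, $z=3$ implies $\rho\ge3$. Thus $z\le\rho$ and $\rank S_0\le1$.

Call $i$ {\em good} for a $4$-cycle $Q=abcd$ of $K_m$ if no vertex of $Q$ is an end of a singular edge. In that case $S[\{a,b,c,d\}]$ has rank at most one, so $S_{ab}S_{cd}=S_{ad}S_{bc}$. By \eqref{corner}, $S_{ab}=\beta_{ab}/\pi_{ab}(\lam_i)$ with $\beta_{ab}\neq0$ independent of $i$, and likewise for the other edges. So there is a constant $\beta_Q\neq0$ such that
\begin{equation}\label{fourcycle}
\pi_{ad}(\lam_i)\,\pi_{bc}(\lam_i)=\beta_Q\,\pi_{ab}(\lam_i)\,\pi_{cd}(\lam_i)\qquad\text{for every good }i.
\end{equation}

\underline{Step 2: Descartes' rule.} Let $g(Q)$ be the number of good indices, and let $d(Q)=\sum_{e\in Q}d_e$. We claim that for sufficiently small $\delta$, every $A'$ and every $Q$ satisfy $d(Q)\ge g(Q)-1$.

Otherwise, take counterexamples with $\delta\to0$ in which $Q$, the $d_e$, and the good indices are fixed. Then $d(Q)\le k-2$. On each side of \eqref{fourcycle}, separate the factors with roots in $(-\delta,\delta)$ from a remaining polynomial. Scale the two remaining polynomials jointly so that their largest coefficient has absolute value one, and pass to a convergent subsequence. We obtain a polynomial
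\[x^{n_{ad}+n_{bc}-d_{ad}-d_{bc}}f_1(x)-x^{n_{ab}+n_{cd}-d_{ab}-d_{cd}}f_2(x)\]
that vanishes at every good $\lam_i$. Here $(f_1,f_2)\ne(0,0)$, $\deg f_1\le d_{ad}+d_{bc}$, and $\deg f_2\le d_{ab}+d_{cd}$.

The sums $n_{ad}+n_{bc}$ and $n_{ab}+n_{cd}$ differ by at least $k>d(Q)$, so the two parts have no monomial in common. The polynomial is therefore nonzero and has at most $d(Q)+2$ terms. By Descartes' rule of signs it has at most $d(Q)+1$ positive roots, a contradiction.

\smallskip
\underline{Step 3: Averaging.} Choose $Q$ uniformly at random. Each $i$ fails to be good with probability at most $4\cdot14/m\le1/4$. Hence
\[\frac{4\sum_ed_e}{\binom m2}\ \ge\ \frac{3k}4-1\ \ge\ \frac k4,\]
and $\sum_ed_e\ge k\binom m2/16\ge k\tau(G)/16$. For the last assertion of the theorem, choose $\Lambda\subset(-\delta,\delta)$ with $\delta<\lam_1$.
\end{proof}

\begin{rem}
We have not optimized either constant. The graph $G$ in Theorem \ref{lower} has about $5k\tau(G)$ vertices, so that theorem establishes sharpness in the parameters $k$ and $\tau(G)$ only. We do not know whether Theorem \ref{main} also holds with a bound that is linear in $|G|+|E(G)|$.
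\end{rem}

\section{Proof of the Insertion Lemma}\label{sproof}

We attach the threads one at a time. Each thread imitates the given links at the $\lam_i$ and carries part of $\Lambda$. The main difficulty is the SSP, which requires that all the simple eigenvalues can be moved independently. We keep track of the linear dependencies among their differentials, and we use spare vertices on later threads to remove them.

\subsection{Ordering the pairs}

Call $\ell_e-5k$ the {\em capacity} of $e$. To contract an edge of the class graph {\em with charge $s$} is to delete it and replace its ends (one vertex, for a loop) by a single vertex whose weight is their total weight minus $s$.

\begin{lem}\label{order}
The edges of the class graph can be contracted in some order, each with a nonnegative integer charge not exceeding its capacity, so that all weights remain nonnegative and every component ends as a vertex of weight zero.
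\end{lem}

\begin{proof}
Work in one component. As long as some edge has capacity at most the total weight of its ends, contract it with charge equal to its capacity. Total capacity minus total weight is unchanged, so it remains nonnegative. If no edge is left, the final weight is therefore zero.

Otherwise, every remaining edge has capacity greater than the total weight of its ends. Contract these edges in any order, charging each the current total weight of its ends. Merged vertices now have weight zero, so no charge exceeds the capacity.
\end{proof}

Number the pairs $e_1,\dots,e_p$ in this order. Remove the hidden eigenvalues from $\Lambda$, since they will be eigenvalues of $A'$ in any case. Then enlarge $\Lambda$ by other numbers, avoiding the hidden eigenvalues and the $\lam_i$, until it can be partitioned into sets $\Lambda_1,\dots,\Lambda_p$ with $|\Lambda_j|$ equal to the capacity of $e_j$ minus its charge.

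At {\em stage $j$}, the pairs $e_1,\dots,e_j$ have been contracted, and the ports of the other pairs are {\em pending}. Given $D$ and threads $T_1,\dots,T_j$ on these pairs, put
\[C_j=C+D+T_1+\dots+T_j.\]
The classes at stage $j$ are the vertices of the contracted graph, with their current weights. The space of such a class is spanned by the original spaces $\cK_a$ and the internal coordinates of the threads merged into it. These spaces and $\cH$ are mutually orthogonal and $C_j$-invariant. We write $g_{vv'}(x)$ for the $(v,v')$-entry of $(C_j-xI)^{-1}$.

\subsection{Responses and the choice of $D$}

The {\em response} of an invertible link $J$ on $e$ is the $2\times2$ matrix $R(J)=J^{-1}[e]$. Its off-diagonal entry is nonzero. Let $P$ denote the matrix whose two columns are the standard basis vectors of the ports of $e$.

Let $M$ be a symmetric matrix whose index set contains $e$ but no internal index of $J$. If $(M+J)\by$ vanishes on the internal indices of $J$, then $J\by=P\phi$ for some $\phi\in\mathbb R^2$, which we call the {\em flux} of $\by$. The restriction of $\by$ to the link is $J^{-1}P\phi$, and in particular $\by[e]=R(J)\phi$. So solving equations for $M+J$, with right side zero on the internal indices, is equivalent to solving them for
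\begin{equation}\label{border}
\begin{pmatrix}M&P\\P\trans&-R(J)\end{pmatrix}.
\end{equation}
Two links with the same response are therefore interchangeable for this purpose.

We say that a statement holds for {\em generic} $D$ if it holds on an open dense set.

\begin{lem}\label{generic}
Let $M$ be symmetric and let $U$ be a set of indices. For generic diagonal $D$ supported on $U$, the null space of $M+D$ is $N=\{\by\in\ker M:\by[U]=\bzero\}$.
\end{lem}

\begin{proof}
The determinant of $(M+D)|_{N^\perp}$ is a polynomial in $D$. Evaluate it at $D=\sqrt{-1}\,I_U$. For a complex null vector $\by$, the imaginary part of $\by^*(M+D)\by$ is $\|\by[U]\|^2$. So $\by[U]=\bzero$, and $\by$ lies in the complexification of $N$. Hence the polynomial is nonzero.
\end{proof}

Put $J_{j,i}=J^\circ_{e_j,i}-D[e_j]$, so that $B_i=(C+D-\lam_iI)+\sum_jJ_{j,i}$. Let $I_j$ be the set of $i$ for which some null vector of $B_i$ is not identically zero on the indices of $J_{j,i}$. Define
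\[B_{i,j}=(C+D-\lam_iI)+\sum_{h\le j,\ i\in I_h}J_{h,i},\qquad Q_{i,j}=R(J_{j,i})+B_{i,j-1}^+[e_j].\]

\begin{lem}\label{chooseD}
For generic $D$ the following hold.
\begin{enumerate}[(1)]
\item Every $J_{j,i}$ is invertible. The null vectors of $B_{i,j}$ are the restrictions of those null vectors of $B_i$ that vanish on the links $J_{h,i}$ with $h>j$.
\item For $i\in I_j$, the matrix $Q_{i,j}$ is zero or has a nonzero diagonal entry. It is singular if $e_j$ is the last pair in its component of the class graph.
\item The eigenvalues of $C_0=C+D$ on $\cH^\perp$ are simple, and they avoid $\Lambda$, the $\lam_i$, and the hidden eigenvalues.
\item If $v,v'$ are ports in the same class $a$, then $g_{vv'}\not\equiv0$ at stage $0$. Each eigenvalue of $C_0$ on $\cK_a$ is a pole of $g_{vv'}$, and no eigenvalue on another class space is a zero of $g_{vv'}$.
\end{enumerate}
\end{lem}

\begin{proof}
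(1) Apply Lemma \ref{generic}. A null vector of a link that vanishes at a port is zero, so the links are invertible. The matrix $B_{i,j}$ depends on $D$ only at the ports of the omitted links. Its null vectors therefore vanish at those ports and extend by zero to null vectors of $B_i$. The converse follows from the definition of $I_h$.

(2) Let $M=B_{i,j-1}$. By (1), $\ker M$ does not depend on generic $D$, and its vectors vanish on $e_j,\dots,e_p$. So $M^+$ is a rational function of $D$. Let ${\bf g}_u=P\trans M^+\be_u$ for a port $u$ of a later pair, where $P$ corresponds to $e_j$. Then $\partial Q_{i,j}/\partial D_{uu}=-{\bf g}_u{\bf g}_u\trans$. If some ${\bf g}_u$ is not identically zero, then a diagonal entry of $Q_{i,j}$ is nonconstant, and so it is generically nonzero.

Suppose instead that every ${\bf g}_u$ vanishes identically. This is the case when $e_j$ is last in its component. Take a null vector of $B_i$ with flux $\phi\ne\bzero$ on $J_{j,i}$. Its restriction $\by$ satisfies $M\by+P\phi+\bz=\bzero$, where $\bz$ is supported on later ports, and $P\trans\by=R(J_{j,i})\phi$. Hence $Q_{i,j}\phi=-P\trans M^+\bz=\bzero$. A singular symmetric $2\times2$ matrix with zero diagonal is zero.

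(3) No eigenvector of $C_0$ in $\cH^\perp$ vanishes on all ports. Given an eigenspace in $\cH^\perp$, choose a port $u$ at which it does not vanish. A small change in $D_{uu}$ moves exactly one copy of the eigenvalue. Repeating this gives (3) on a dense set, and the condition is open.

(4) When $D=O$, we have $g_{uv}\not\equiv0$ exactly when $\cK_u\not\perp\cK_v$. For $v\ne v'$, take a shortest chain $v=v_0,\dots,v_n=v'$ of such relations. In the Neumann expansion of $g_{vv'}$ in $D$, the coefficient of $\prod_{0<h<n}D_{v_hv_h}$ is $\pm\prod_hg_{v_{h-1}v_h}\not\equiv0$. So generically $g_{vv'}\not\equiv0$.

Let $\nu$ be an eigenvalue on $\cK_a$, with eigenvector $\by$, and choose a port $u$ with $\by(u)\ne0$. Then $\nu$ is strictly increasing in $D_{uu}$. For $v\in a$, the $(u,v)$-cofactor of $C_0-xI$ is a nonzero polynomial in $x$ that does not depend on $D_{uu}$. The functions $g_{vv'}$ of the other classes do not depend on $D_{uu}$ either. After a small change in $D_{uu}$, the eigenvalue $\nu$ is a zero of none of these. Nonvanishing of the cofactor at $\nu$ means that $\by(u)\by(v)\neq0$. These conditions are open, so (4) follows.
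\end{proof}

Fix such a $D$. Suppose that for each $h$ with $i\notin I_h$ we add to $B_{i,j}$ a symmetric matrix of norm less than $\eta$ supported on $e_h$. The null vectors of $B_{i,j}$ remain null vectors. For sufficiently small $\eta>0$, which we now fix, the null spaces are therefore unchanged. By \eqref{border},
\begin{equation}\label{nullQ}
\dim\ker Q_{i,j}=\dim\ker B_{i,j}-\dim\ker B_{i,j-1}\qquad(i\in I_j).
\end{equation}
So the rank of $Q_{i,j}$ is also unchanged, and we may take $\eta$ small enough that Lemma \ref{chooseD}(2) remains true.

\begin{defn}
A thread $T$ on $e_j$ with $\ell_{e_j}$ internal indices is {\em admissible} if the following hold.
\begin{itemize}
\item For $i\in I_j$, the link $T(\lam_i)$ is invertible and has response $R(J_{j,i})$.
\item The map from the entries of $T$ to $\big(R(T(\lam_i))\big)_{i\in I_j}$ is a submersion at $T$.
\item For $i\notin I_j$, the internal part of $T(\lam_i)$ is invertible, and its Schur complement has norm less than $\eta$.
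\end{itemize}
The admissible tuples $(T_1,\dots,T_j)$ form a manifold $\cP_j$.
\end{defn}

At every point of $\cP_j$, the null vectors of $C_j-\lam_iI$ correspond to those of $B_{i,j}$, with the same restrictions to $V$ and the same fluxes on the links with $i\in I_h$. They vanish on the pending ports and on the threads $T_h$ with $i\notin I_h$. Moreover, Lemma \ref{chooseD}(2) and \eqref{nullQ} hold with $Q_{i,j}$ replaced by $R(J_{j,i})+(C_{j-1}-\lam_iI)^+[e_j]$.

\subsection{Attaching the threads}

At a point of $\cP_j$, let $\Omega$ be the set of eigenvalues of $C_j$ on $\cH^\perp$ other than the $\lam_i$. If they are simple, they are analytic functions on $\cP_j$ near that point. A {\em dependency} is a vector $(c_\nu)_{\nu\in\Omega}$ with $\sum c_\nu\,d\nu=0$ on the tangent space of $\cP_j$. The eigenvalues of a class depend only on the threads of that class. Hence the space of dependencies is a direct sum of spaces $Y_a$, one for each class.

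\begin{prop}\label{induct}
For $0\le j\le p$, there are a point of $\cP_j$ and a set $\Sigma\subseteq\Omega$ with the following properties.
\begin{enumerate}[(P1)]
\item The elements of $\Omega$ are simple eigenvalues of $C_j$. For $h\le j$ we have $\Lambda_h\subseteq\Omega\setminus\Sigma$, and for $h>j$ we have $\Lambda_h\cap\Omega=\emptyset$.
\item If $v,v'$ are pending ports in the same class, then $g_{vv'}\not\equiv0$. An element of $\Sigma$ is a pole of $g_{vv'}$ if it belongs to that class, and it is not a zero of $g_{vv'}$ otherwise.
\item The differentials of the elements of $\Omega\setminus\Sigma$ are linearly independent.
\item Every class $a$ has $\dim Y_a\le w_a+k$, and $Y_a=\{\bzero\}$ if $a$ has no pending port.
\end{enumerate}
\end{prop}

\begin{proof}
For $j=0$, take $\Sigma=\Omega$ and use Lemma \ref{chooseD}. Now assume the statement at stage $j-1$. Properties (P2)--(P4) persist near the chosen point of $\cP_{j-1}$. Until Step 5, the symbols $\Omega$, $\Sigma$, $Y_a$, and $g$ refer to stage $j-1$.

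Let $e_j=\{u,v\}$, with $u$ in class $a$ and $v$ in class $b$, and let $I=I_j$. If $a\neq b$, write the charge of $e_j$ as $s+\hat s$, with $0\le s\le w_a$ and $0\le\hat s\le w_b$. If $a=b$, let $s$ be the charge and put $\hat s=0$.

\smallskip
\underline{Step 1: The form of the thread.} The internal part of $T_j$ consists of three blocks in series. Starting from $u$, they are a Jacobi matrix $L$ of order $2k+s$, a Jacobi matrix $Z$ of order $k+|\Lambda_j|$, and a Jacobi matrix $\hat L$ of order $2k+\hat s$ written in reverse order. The total order is $\ell_{e_j}$.

Let $\eps>0$ be small. The eigenvalues $a_h$ of $L$ are the {\em resonant} values $a_i=\lam_i+\eps^2\alpha_i$ for $i\in I$, and at least $k+s$ {\em auxiliary} values $\theta_h$. Let $\pi$ be the characteristic polynomial of $L$, and let $x_h>0$ be parameters. By \eqref{corner}, we can choose $L$ and the two adjacent edge weights so that, in an orthonormal eigenbasis of $L$, the $h$th coordinate is joined
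\[\text{to $u$ with weight }\eps x_h,\qquad\text{and to the first index of $Z$ with weight }\eps y_h,\quad\text{where } y_h=\frac1{x_h\pi'(a_h)}.\]
The block $\hat L$ is joined to $v$ and to the last index of $Z$ in the same way, and its data carry hats. The block $Z$ has eigenvalues $\mu_h$, and its unit eigenvectors have equal first entries.

We work in the eigenbases of $L$ and $\hat L$. In these coordinates, $C_j$ is analytic in $\eps$ and in the parameters, including at $\eps=0$. Changing the sign of $\eps$ amounts to changing the signs of some basis vectors. So the eigenvalues and responses below are analytic functions of $\eps^2$.

\smallskip
\underline{Step 2: The auxiliary values.} Let $\by_\nu$ be a unit eigenvector for $\nu\in\Omega$. For a dependency $c$ put
\[f^u_c(x)=\sum_\nu\frac{c_\nu\,\by_\nu(u)^2}{\nu-x}.\]
By (P3), a nonzero $c\in Y_a$ has $c_\nu\neq0$ for some $\nu\in\Sigma$, and $\by_\nu(u)\ne0$ by (P2). So $c\mapsto f^u_c$ is injective on $Y_a$. Choosing the $\theta_h$ one at a time, we can arrange that
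\begin{equation}\label{kill}
\dim\{c\in Y_a:f^u_c(\theta_h)=0\text{ for all }h\}\le\max\{0,\dim Y_a-k-s\}\le w_a-s .
\end{equation}
Choose the $\hat\theta_h$ in the same way for $Y_b$ and $f^v_c$. Each choice excludes only finitely many numbers. So we can also require that the auxiliary values be distinct and avoid $\spec(C_{j-1})$, $\Lambda$, the $\lam_i$, and the zeros of all the functions $g_{vv'}$ in (P2).

\smallskip
\underline{Step 3: Admissibility.} Fix $i\in I$. In $T_j(\lam_i)$, divide the rows and columns of the two coordinates that are resonant at $\lam_i$ by $\eps$. This does not change the response, and the resulting matrix is analytic at $\eps=0$.

At $\eps=0$, the other coordinates of $L$ and $\hat L$ decouple and form an invertible diagonal block. Eliminating $Z-\lam_iI$ leaves
\[\begin{pmatrix}O&\Delta_i\\\Delta_i&K_i\end{pmatrix},\qquad \Delta_i=\diag(x_i,\hat x_i),\qquad K_i=\diag(\alpha_i,\hat\alpha_i)-\diag(y_i,\hat y_i)\,W_i\,\diag(y_i,\hat y_i),\]
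where $W_i$ consists of the four corner entries of $(Z-\lam_iI)^{-1}$. So the response extends analytically to $\eps=0$, with value $-\Delta_i^{-1}K_i\Delta_i^{-1}$. By \eqref{corner}, its off-diagonal entry there is
\begin{equation}\label{offdiag}
\frac{-\beta}{(x_i\hat x_i)^2\,\pi'(\lam_i)\,\hat\pi'(\lam_i)\,\chi(\lam_i)},
\end{equation}
where $\chi$ is the characteristic polynomial of $Z$ and $\beta>0$ is the product of its superdiagonal entries.

The eigenvalues of $Z$ are the elements of $\Lambda_j$ and $k$ further numbers. Choose these numbers for $i=k,\dots,1$ in turn. If $i\in I$ and the sign of \eqref{offdiag} differs from that of the off-diagonal entry of $R(J_{j,i})$, put the $i$th number in $(\lam_i,\lam_{i+1})$, where $\lam_{k+1}=\infty$. Otherwise put it below $\lam_1$. Keep these numbers distinct from one another, from $\Lambda$, from $\spec(C_{j-1})$, and from the auxiliary values.

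All the signs now agree. So at $\eps=0$ we can match $R(J_{j,i})$, by choosing first $x_i\hat x_i$ and then $\alpha_i$ and $\hat\alpha_i$. The Jacobian with respect to these variables is triangular and nonsingular. The implicit function theorem determines them for small $\eps$ as analytic functions of $\eps^2$ and the remaining parameters. For $i\notin I$, the Schur complement of the internal part of $T_j(\lam_i)$ is $O(\eps^2)$. Thus $T_j$ is admissible for small $\eps>0$.

The parameters that remain free are the point of $\cP_{j-1}$, the $\mu_h$, the auxiliary values, the numbers $\sigma_i=\frac12\log(x_i/\hat x_i)$ for $i\in I$, and the squares $\rho_h=x_h^2$ and $\hat\rho_h=\hat x_h^2$ for auxiliary $h$. We give the last of these the initial value $1$.

\smallskip
\underline{Step 4: The eigenvalues.} The numbers $\nu\in\Omega$, $\mu_h$, $\theta_h$, and $\hat\theta_h$ are simple eigenvalues at $\eps=0$, so they continue analytically. Second-order perturbation theory shows that the continuation of $\nu$ is
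\begin{equation}\label{second}
\nu+\eps^2\Big(\sum_h\frac{x_h^2\,\by_\nu(u)^2}{\nu-a_h}+\sum_h\frac{\hat x_h^2\,\by_\nu(v)^2}{\nu-\hat a_h}\Big)+O(\eps^4).
\end{equation}

The null vectors of $C_{j-1}-\lam_iI$ vanish on $e_j$, so they persist. For $i\in I$ there are two further eigenvalues near $\lam_i$. To find them, restrict $C_j-(\lam_i+\eps^2\zeta)I$ to the orthogonal complement of those null vectors, and rescale as in Step 3. At $\eps=0$, its determinant is a nonzero multiple of $\det(N_i-\zeta I)$, where
\[N_i=-\Delta_iQ_i\Delta_i,\qquad Q_i=R(J_{j,i})+(C_{j-1}-\lam_iI)^+[e_j].\]
By \eqref{nullQ} and admissibility, exactly $\dim\ker Q_i$ of the two eigenvalues are equal to $\lam_i$.

If $Q_i\ne O$, then it has a nonzero diagonal entry, and we choose $\sigma_i$ so that the diagonal entries of $N_i$ differ. Then $N_i$ has distinct eigenvalues, and each unit eigenvector $\xi$ has $\xi_1^2\neq\xi_2^2$. Each nonzero eigenvalue of $N_i$ continues to an analytic function $\zeta$, which gives a simple eigenvalue $\lam_i+\eps^2\zeta$ of $C_j$. At $\eps=0$,
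\begin{equation}\label{zeta}
\frac{\partial\log|\zeta|}{\partial\sigma_i}=2(\xi_1^2-\xi_2^2)\ne0,\qquad\frac{\partial\log|\zeta|}{\partial\theta_h}=\frac1{2(\lam_i-\theta_h)}.
\end{equation}
The second formula holds because, by \eqref{offdiag}, varying $\theta_h$ multiplies $N_i$ by a scalar proportional to $|\lam_i-\theta_h|^{-1/2}$. When $N_i$ has two nonzero eigenvalues, the two values of the first derivative in \eqref{zeta} are opposite.

\smallskip
\underline{Step 5: Properties (P1), (P3), and (P4).} Let the new set $\Sigma$ consist of the continuations of the old elements of $\Sigma$ and of all the auxiliary values.

Form the Jacobian of the continuations of the $\nu$, $\mu_h$, $\theta_h$, $\hat\theta_h$ and of the functions $\log|\zeta|$, with respect to the free parameters. At $\eps=0$, none of these functions depends on $\rho_h$ or $\hat\rho_h$. So we may divide the corresponding columns by $\eps^2$, and the resulting matrix $\Psi$ is analytic at $\eps=0$. For $\eps>0$, every dependency at stage $j$ gives a left null vector of $\Psi$, after rescaling the coefficients that belong to the $\zeta$.

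Consider a left null vector at $\eps=0$, and let $c=(c_\nu)$ be its part on the old eigenvalues. The column of $\sigma_i$ shows that the coefficient of $\log|\zeta|$ is zero when $Q_i$ has rank one. It also shows that the two coefficients have a common value $\gamma_i$ when $Q_i$ has rank two. The column of $\theta_h$ then gives
\begin{equation}\label{cauchy}
c_{\theta_h}+\sum_i\frac{\gamma_i}{\lam_i-\theta_h}=0,
\end{equation}
where $c_{\theta_h}$ is the coefficient of $\theta_h$. If all $\gamma_i$ are zero, then the coefficients of the $\mu_h$, $\theta_h$, and $\hat\theta_h$ vanish. In that case the columns of $\cP_{j-1}$ show that $c$ is a dependency at stage $j-1$.

Suppose the null vector vanishes on the new $\Sigma$. There are at least $k$ values $\theta_h$, and Cauchy matrices are nonsingular, so \eqref{cauchy} forces all $\gamma_i=0$. Then $c=\bzero$ by (P3) at stage $j-1$. So the rows outside $\Sigma$ are independent at $\eps=0$, even without the rescaled columns. This gives (P3) for small $\eps$ and nearby parameters.

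By the implicit function theorem, we can now adjust the parameters so that every element of $\Lambda_1\cup\dots\cup\Lambda_j$ is exactly an eigenvalue, with an adjustment that tends to zero with $\eps$. The rest of (P1) holds for small $\eps$ by Step 4.

For (P4), consider the left null vectors at $\eps=0$ that are supported on the merged class. The $\gamma_i$ account for at most $k$ dimensions. They account for none if $e_j$ is the last pair in its component, since every $Q_i$ is then singular. If all $\gamma_i$ are zero, then by \eqref{second} the rescaled columns give $f^u_c(\theta_h)=f^v_c(\hat\theta_h)=0$ for all $h$. By \eqref{kill}, such vectors form a space whose dimension is at most the weight of the merged class. That weight is zero after the last pair of a component. Nullity cannot increase under a small perturbation, so (P4) follows.

\smallskip
\underline{Step 6: Property (P2).} Let $x$ be an element of the new $\Sigma$, and let $v_1,v_2$ be pending ports in the same class at stage $j$. We write $g$ for the resolvent entries of $C_{j-1}$ at the adjusted point of $\cP_{j-1}$.

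If the class of $v_1$ and $v_2$ is not the merged class, then (P2) follows by continuity from stage $j-1$ and Step 2. Continuity also covers the merged class in two situations. One is that $x$ lies outside it and $v_1,v_2$ come from the same old class. The other is that $x$, $v_1$, and $v_2$ all come from the same old class.

Next let $a=b$, and let $x$ continue $\theta_h$. Its eigenvector has entry $-\eps x_hg_{v_1u}(\theta_h)+o(\eps)$ at $v_1$, and this is nonzero by Step 2. The same holds at $v_2$, and the case of $\hat\theta_h$ is the same.

In the remaining cases $a\ne b$. By symmetry, consider a pending port $v_1$ from class $a$. We use the following observation. Suppose that $x$ is not an eigenvalue of $C_{j-1}$ on $\cK_a$ and that $g_{v_1u}(x)\neq0$. Suppose also that $(C_j-xI)\by$ is orthogonal to $\cK_a$ and to the internal coordinates of $T_j$. Then
\begin{equation}\label{tunnel}
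\by(v_1)=0\quad\Longrightarrow\quad\text{$\by$ vanishes on all indices of $T_j$, including $v$.}
\end{equation}
Indeed, the component of $\by$ in $\cK_a$ is $-\phi\,(C_{j-1}-xI)^{-1}\be_u$, where $\phi$ is a nonzero multiple of the entry of $\by$ at the first internal index. So $\by(v_1)=0$ gives $\phi=0$ and $\by(u)=0$, and the three-term recurrence gives \eqref{tunnel}.

If $x$ continues an auxiliary value or an old element of $\Sigma$ in class $b$, then its eigenvector does not vanish on $T_j$. By \eqref{tunnel}, it is nonzero at $v_1$. Together with continuity and symmetry, this proves the assertion about poles.

Finally, let $v_2$ come from class $b$, and let $x$ lie outside the merged class. Apply \eqref{tunnel} to $\by=(C_j-xI)^{-1}\be_{v_2}$, computed in the space of the merged class. If $\by(v_1)=0$, then $\by$ vanishes on $T_j$, so $0=\by(v)=g_{vv_2}(x)$. This contradicts (P2) at stage $j-1$. The same argument for a generic number $x$ shows that the $(v_1,v_2)$-entry of the new resolvent is not identically zero. For ports from the same old class, that fact follows by continuity.
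\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Lemma \ref{insert}]
Let $A'=C_p$ at the point given by Proposition \ref{induct}. Part (a) follows from admissibility, (P1), and the assumption on the hidden eigenvalues. There are no pending ports, so by (P4) there is no nonzero dependency.

Let $X$ be as in (b). Since $X$ commutes with $A'$, we can write
\[X=X_0+\sum_{i=1}^kX_i'+\sum_{\nu\in\Omega}c_\nu\,\by_\nu\by_\nu\trans,\]
where $X_0$ has the stated form and $(A'-\lam_iI)X_i'=O$. Write $X_i'=U_iY_iU_i\trans$, where the columns of $U_i$ are a basis of $\ker(A'-\lam_iI)$ and $Y_i$ is symmetric. For $i\in I_j$, let the columns of $\Phi_{j,i}$ be the fluxes of these vectors on $T_j(\lam_i)$. The rows of $U_i$ on that thread form the matrix $T_j(\lam_i)^{-1}P\Phi_{j,i}$. For $i\notin I_j$, these rows are zero.

Any variation $dA'$ of the entries of the threads is orthogonal to $X$ and to $X_0$. Since $dR(J)=-P\trans J^{-1}(dJ)J^{-1}P$, we obtain
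\[0=\tr(X\,dA')=\sum_{\nu\in\Omega}c_\nu\,d\nu-\sum_j\sum_{i\in I_j}\tr\big(\Phi_{j,i}Y_i\Phi_{j,i}\trans\,dR(T_j(\lam_i))\big).\]
On the tangent space of $\cP_p$ the responses are constant. So $(c_\nu)$ is a dependency, and all $c_\nu$ are zero. By admissibility the responses can be varied arbitrarily, so every $\Phi_{j,i}Y_i\Phi_{j,i}\trans$ is zero. Hence the principal submatrix of $X_i'$ on each thread is zero.

Let the columns of $\widetilde U_i$ be the corresponding basis of $\ker B_i$, which has the same rows on $V$ and the same fluxes. Put $X_i=\widetilde U_iY_i\widetilde U_i\trans$. Then $B_iX_i=O$ and $X_i[V]=X_i'[V]$, and the principal submatrix of $X_i$ on each link is zero. Also $\tr X_i=\tr X_i'$, and $X_i=O$ exactly when $X_i'=O$.

Finally, the conditions $\tr((A')^jX)=0$ for all $j\geq0$ say that the component of $X$ in each eigenspace of $A'$ has trace zero. They therefore give $X_0=O$ and $\tr X_i=0$. This proves (b).
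\end{proof}

\end{document}
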